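# Two extremes are enough: A short proof for the regret game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the regret game of Cerrone, Feri and Neary, a player who declines a risky lottery is more likely to learn its outcome when more of the others choose it. Their theorem classifies the pure strategy Nash equilibria. I give a simpler proof. The gain from taking the risk is a weighted average of two numbers, one for a player who can stay ignorant and one for a player who cannot. The three cases of the theorem are the three possible sign patterns of these numbers.

## 1 Introduction

Maya has two ways of driving home. The ring road always takes forty minutes. The shortcut is faster when the level crossing is open and much slower when it is closed. Maya hates discovering that she went the wrong way, and the ring road protects her from this, because from there she cannot see the crossing.

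The protection disappears if her neighbour Tom leaves the office when she does and takes the shortcut. On arriving home she will see whether his car is already there. If Maya is unsure what Tom will do, she has no third problem to solve. She is in one of these two situations, and need only weight them by their probabilities.

This note uses that observation to prove Theorem 1 of Cerrone, Feri and Neary (2021), henceforth CFN. They derive a cutoff for choosing the risky lottery that is a ratio of two affine functions of the probability of learning its outcome. They record that this ratio is decreasing, evaluate it at the two extremes, and then identify the equilibria. The proof below does without both the ratio and its monotonicity, and needs only the two extreme cases. The original argument is already short, so the saving is modest. It is the only earlier proof of the theorem that I know of.

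Regret theory is due to Bell (1982) and Loomes and Sugden (1982). Bell (1983) and Humphrey (2004) study choice when foregone outcomes may remain unknown, and Battigalli, Dufwenberg and Lin (2025) develop a general treatment of regret in games.

The model and the theorem belong to CFN. They also discuss both extreme cases, and observe that other players affect only the payoff of the safe action. My last step, which rules out asymmetric profiles, is their comparison of two players. It is a familiar argument for symmetric games with strategic complementarities (see Vives, 1999, and Amir, Jakubczyk and Knauff, 2008). What I add is the use of a weighted average to read off all three cases. No outside result is invoked.

Section 2 sets out the game and the theorem, and Section 3 concludes. The whole proof, including every payoff calculation, is in Appendix A.

## 2 The Regret Game

### 2.1 The regret game

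Each of $N\ge2$ players simultaneously chooses a safe lottery $\ell_S$ or a risky lottery $\ell$. The risky lottery pays $\overline\ell>\ell_S$ in state $\omega_1$, which has probability $\alpha\in(0,1)$, and $\underline\ell<\ell_S$ in state $\omega_2$. As in CFN, the common increasing utility $u$ is normalised so that $u(\underline\ell)=0$ and $u(\ell_S)=1$. Write $x=u(\overline\ell)$.

A player who chooses $\ell$ always learns its outcome. A player who chooses $\ell_S$ learns it with probability $\phi(k)$, where $k$ is the number of *other* players choosing $\ell$, and

$$0=\phi(0)<\phi(1)<\dots<\phi(N-1)=1 .$$

A player who learns that the other action would have been better loses $\kappa\ge0$ times the utility she missed. Her payoffs are therefore:

| | $\omega_1$ (probability $\alpha$) | $\omega_2$ (probability $1-\alpha$) |
|---|---|---|
| $\ell$ | $x$ | $-\kappa$ |
| $\ell_S$ | $1-\phi(k)\,\kappa\,(x-1)$ | $1$ |

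Players maximise expected payoffs.

### 2.2 Equilibria in the regret game

Define

$$L=\frac1\alpha,\qquad H=\frac{1+\kappa(1-\alpha)}{\alpha},$$

so that $L\le H$, strictly if $\kappa>0$. Call the profile in which everyone chooses $\ell_S$ *all-safe*, and the one in which everyone chooses $\ell$ *all-risky*.

**Theorem 1** (Cerrone, Feri and Neary).

1. If $x<L$, then $\ell_S$ is strictly dominant, and all-safe is the unique Nash equilibrium.
2. If $x>H$, then $\ell$ is strictly dominant, and all-risky is the unique Nash equilibrium.
3. If $L\le x\le H$, then all-safe and all-risky are both Nash equilibria. Provided $\kappa>0$, they are the only ones in pure strategies.

The proviso in part 3 is not written in CFN's statement, but it is necessary. If $\kappa=0$, part 3 concerns only $x=1/\alpha$. Both actions then yield an expected payoff of $1$ whatever the others do, so every profile is an equilibrium.

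Appendix A contains the proof. To see the idea, let $A$ be the gain from taking the risk for a player who would otherwise remain ignorant, and $B$ the gain for one who would find out anyway. The actual gain is always an average of the two. When $A$ and $B$ have the same sign, the weights are irrelevant and one action dominates. When they have opposite signs, the weights decide, and each additional risk taker moves weight towards $B$.

**Welfare and the form of regret.** The same two numbers settle two further questions. First, all-safe gives each player $1$ and all-risky gives each player $1+A$. Since $A\le0$ in part 3, all-safe is the weakly better equilibrium, as CFN observe.

Second, the linear penalty can be dropped with no extra work. Suppose that missing utility $d>0$ costs $r(d)>0$. Identity (A1) in the appendix then holds with

$$A=\alpha x-1-(1-\alpha)\,r(1),\qquad B=A+\alpha\,r(x-1)>A .$$

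The same argument gives the three conclusions of Theorem 1 in the respective cases $B<0$, $A>0$ and $A\le0\le B$.

## 3 Conclusion

A player in the regret game faces an average of two one-person problems, and the other players only set the weights. The two problems supply the two thresholds in Theorem 1. Strict monotonicity of $\phi$ is needed just once, to show that the players cannot split between the actions.

## Appendix

### A Proof of Theorem 1

The risky action yields $\alpha x-\kappa(1-\alpha)$ in expectation. The safe action yields $1$ if the risky outcome stays hidden and $1-\kappa\alpha(x-1)$ if it is revealed. Subtracting, the gain from choosing $\ell$ over $\ell_S$ when $k$ others choose $\ell$ is

$$\Delta(k)=\big(1-\phi(k)\big)\,\underbrace{\alpha(x-H)}_{A}\;+\;\phi(k)\,\underbrace{(1+\kappa)\,\alpha(x-L)}_{B}. \tag{A1}$$

If $x<L$, both $A$ and $B$ are negative, and hence so is every $\Delta(k)$. If $x>H$, they are all positive. This proves parts 1 and 2.

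If $L\le x\le H$, then $\Delta(0)=A\le0\le B=\Delta(N-1)$, so no player gains by deviating from all-safe or from all-risky. For $\kappa>0$ we have $L<H$, so $A$ and $B$ are not both zero. Thus $A<B$, and $\Delta$ is strictly increasing. An equilibrium with $m$ risk takers, $0<m<N$, would require $\Delta(m-1)\ge0$ for them and $\Delta(m)\le0$ for the rest, which is impossible. $\blacksquare$
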